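# Flag manifolds over semifields: Lusztig's conjecture and Bruhat subdivisions in all types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig defined partial flag manifolds over a semifield by equations in the canonical basis, and conjectured a cell decomposition for complete flags. We prove it for every semifield, every parabolic and every symmetrizable Kac–Moody type. For complete flags we then show that each cell is cut out by relations on the two-dimensional faces of a Bruhat interval polytope. It follows that, in every type, the nonnegative tropical flag variety is exactly the space of height functions inducing subdivisions into Bruhat interval polytopes.

## 1. Introduction

A *semifield* is a multiplicative abelian group $K$ with an associative, commutative and distributive addition. Examples are $\mathbb R_{>0}$, $\mathbb T=(\mathbb R,\max,+)$ and $\{1\}$. Put $K_0=K\sqcup\{0\}$. In $K_0$ a sum vanishes only if every term does, and a product only if some factor does.

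Let $G$ be a simply connected Kac–Moody group of symmetric type, with Weyl group $W$ and fundamental weights $\omega_i$, $i\in I$. For $J\subset I$, put $X_J=\sum_{i\notin J}\mathbb N\omega_i$, and let $W^J$ be the set of minimal representatives of $W/W_J$. Let $V(\lambda)$ be the irreducible module of highest weight $\lambda$, with canonical basis $\mathbf B(\lambda)$. In these bases the standard embeddings $\Gamma:V(\lambda+\mu)\to V(\lambda)\otimes V(\mu)$ have entries in $\mathbb N$.

Lusztig [L] defines $\mathcal P^J(K)$ as the set of families $(x_\lambda)_{\lambda\in X_J}$, where $x_\lambda$ is a nonzero finite $K_0$-combination of $\mathbf B(\lambda)$ and
$$\Gamma(x_{\lambda+\mu})=x_\lambda\otimes x_\mu .\tag{1}$$
Families are taken modulo rescaling by homomorphisms $X_J\to K$. Write $\mathcal B(K)=\mathcal P^\emptyset(K)$. In symmetrizable type we define these sets by folding (§4.3).

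### Previous results

Lusztig conjectured [L, 1.8] that $\mathcal B(\{1\})$ is the set of pairs $v\le w$, and that the fibre of $\mathcal B(K)$ over $(v,w)$ is $K^{\ell(w)-\ell(v)}$. For $\mathbb R_{>0}$ in finite type, the cell decomposition is due to Rietsch [R]; see also [MR].

Bao and He [BH] proved a cell decomposition for a differently defined complete flag manifold, obtained by base change from semifields contained in fields. It agrees with Lusztig's when $K$ lies in a field, and they ask whether it always does. The issue is whether (1) has solutions that do not come from a field.

In type A, the corresponding realizability problems for Plücker coordinates are solved for Grassmannians [ARW, SW, AHLS, LPW], complete flags [Bo, JLLO], and flags of consecutive ranks [BEW]. There the nonnegative tropical points are characterized by regular subdivisions. Special subdivisions into Bruhat interval polytopes in all finite types were recently constructed in [KSS].

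### New results

The following theorems hold in every symmetrizable Kac–Moody type.

**Theorem A.** *For every $J$ and every semifield $K$,*
$$\mathcal P^J(K)=\bigsqcup_{w\in W^J,\ v\le w}\mathcal P^J_{v,w}(K),\qquad \mathcal P^J_{v,w}(K)\cong K^{\ell(w)-\ell(v)},$$
*naturally in $K$.*

This proves Lusztig's conjecture and extends it to all $J$. In particular, a surjection of semifields induces a surjection on points. So every tropical or Boolean solution of (1) is realized by a totally nonnegative flag over an ordered field.

Now take $J=\emptyset$ and fix a regular dominant weight $\Lambda$. The *Bruhat interval polytope* is $P_{v,w}=\operatorname{conv}\{u\Lambda: v\le u\le w\}$. Its faces are intervals, and its edges are covers $u\lessdot us_\beta$ with $\beta>0$. A *monotone path* is an increasing edge path from $v$ to $w$.

Let $\Delta_{u\lambda}(x)$ be the coefficient in $x_\lambda$ of the extremal vector of weight $u\lambda$. We show in §5 that $x\in\mathcal B_{v,w}(K)$ gives each edge a unique *label* $c\in K$ such that
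$$\Delta_{us_\beta\lambda}(x)=c^{\langle\beta^\vee,\lambda\rangle}\,\Delta_{u\lambda}(x)\quad\text{for all }\lambda .$$

**Theorem B.**

1. *The labels along any monotone path give a bijection $\mathcal B_{v,w}(K)\to K^{\ell(w)-\ell(v)}$, whose inverse is given by subtraction-free formulas.*
2. *A labelling of the edges of $P_{v,w}$ comes from a point of $\mathcal B_{v,w}(K)$ if and only if its restriction to each two-dimensional face $P_{p,q}$ comes from a point of $\mathcal B_{p,q}(K)$.*
3. *In types A, D, E these faces are quadrilaterals and hexagons, and the conditions are as follows. The product $\prod\beta^\vee(c)$ is the same along both sides of each face. On a hexagon with sides labelled $(c_1,c_2,c_3)$ and $(c_1',c_2',c_3')$ in increasing order, also $c_1c_1'=c_2+c_2'$.*

For the top cell in finite type, Theorem B is essentially due to Berenstein and Zelevinsky [BZ].

Let $h:W\to\mathbb R\cup\{-\infty\}$ be finite on a finite nonempty set. The *cells* of its regular subdivision are the sets of maximizers of $h(u)+\langle a,u\Lambda\rangle$, as $a$ runs over linear functionals.

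**Theorem C.** *The following are equivalent.*

- *(a) There is $x\in\mathcal B(\mathbb T)$ with $h(u)=\Delta_{u\Lambda}(x)+\mathrm{const}$.*
- *(b) Every cell is a Bruhat interval.*
- *(c) Every two-element cell is a Bruhat cover.*

*The point $x$ is unique. Hence the height functions on $[v,w]$ satisfying (b), modulo constants, form a space homeomorphic to $\mathbb R^{\ell(w)-\ell(v)}$.*

This extends the subdivision theorems of [JLLO, BEW] for complete flags to all types. The restriction to complete flags is needed: for partial flags the notions differ already in type A [O].

## 2. Notation and quoted results

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ have generators $e_i,f_i$ and linearly independent simple roots $\alpha_i\in\mathfrak h_{\mathbb R}^*$. Weights carry the dominance order. Let $U^\pm,T,B$ be the usual subgroups of $G$, and fix $\rho^\vee$ with $\langle\rho^\vee,\alpha_i\rangle=1$ for all $i$.

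Let $\eta_\lambda$ be the highest weight vector, and put
$$\dot s_i=\exp(-e_i)\exp(f_i)\exp(-e_i),\qquad \eta_{u\lambda}=\dot u\eta_\lambda,\qquad V_w(\lambda)=U(\mathfrak n^+)\eta_{w\lambda}.$$
The space $V_w(\lambda)$ is finite-dimensional. We use the following results; the first two concern symmetric type.

- **(F1)** The maps $\Gamma$ and $f_i^{(n)}$ have entries in $\mathbb N$ in the canonical bases [L, 1.3–1.4].
- **(F2)** The map $U(\mathfrak n^+)\to V(\lambda)$, $z\mapsto z\eta_{w\lambda}$, sends each canonical basis element into $\mathbf B(\lambda)\cup\{0\}$, and the nonzero images are distinct [K1, §4], [K2, §8.2].
- **(F3)** Weights $\mu,\nu$ of $V(\lambda)$ satisfy $(\mu,\nu)\le(\lambda,\lambda)$, with equality only if $\mu=\nu\in W\lambda$ [Kac, Prop. 11.4].
- **(F4)** For $v\le w$, the Richardson variety $\overline{U^-\dot vB/B}\cap\overline{U^+\dot wB/B}$ is irreducible of dimension $\ell(w)-\ell(v)$ [Ku]. It contains $\dot uB$ exactly when $u\in[v,w]$.
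- **(F5)** Given a reflection order, each Bruhat interval has a unique maximal chain whose successive reflections increase [D, §4].

Let $R^J=\bigoplus_{\lambda\in X_J}V(\lambda)^*$, with restricted duals and multiplication transposed to $\Gamma$. Let $\Delta_{u\lambda}\in V(\lambda)^*$ be the coefficient of $\eta_{u\lambda}$, so that $\Delta_{u\lambda}\Delta_{u\mu}=\Delta_{u(\lambda+\mu)}$.

Let $\mathcal O$ be the graded dual of $U(\mathfrak n^+)$, viewed as an algebra of functions on $U^+$. For $w\in W$, define an algebra homomorphism
$$\iota_w:R^\emptyset\to\mathcal O,\qquad \iota_w(f)(z)=f(z\eta_{w\lambda})\quad (f\in V(\lambda)^*),$$
and put $D^w_{u\lambda}=\iota_w(\Delta_{u\lambda})$.

Fix $s=s_i$ and put $\kappa=2\omega_i-\alpha_i$. Up to a $W$-invariant vector, which only shifts weights, $\kappa$ lies in $X_{\{i\}}$. The vector $\eta_{\omega_i}\wedge\eta_{s\omega_i}$ generates a copy of $V(\kappa)$ in $\bigwedge^2V(\omega_i)$. In this copy, $\eta_{u\kappa}=\eta_{u\omega_i}\wedge\eta_{us\omega_i}$ whenever $u<us$. So if $w'=ws<w$, then
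$$z\eta_{w'\omega_i}\wedge z\eta_{w\omega_i}=z\eta_{w\kappa}\qquad(z\in U^+).\tag{2}$$
Taking the coefficient of $\eta_{u\kappa}$ gives the Fomin–Zelevinsky identity [FZ]:
$$D^{w'}_{u\omega_i}D^{w}_{us\omega_i}=D^{w'}_{us\omega_i}D^{w}_{u\omega_i}+D^w_{u\kappa}\qquad(u<us).\tag{3}$$

## 3. Every solution lies in a Schubert cell

Until §4.3 the type is symmetric. Let $R^J_{\mathbb N}$ be the $\mathbb N$-span of the dual canonical bases. Equation (1) says that pairing with $x$ is a semiring homomorphism $x:R^J_{\mathbb N}\to K_0$.

The first lemma adapts the Casimir argument of Kostant and Peterson–Kac [PK]. We cannot apply the Casimir operator to $x$, which has no linear realization. We apply it instead to the basis vectors in the support of $x$.

**Lemma 1.** *Let $x\in\mathcal P^J(K)$. There are unique $v,w\in W^J$ such that, for all $\lambda\in X_J$, the weights of $\operatorname{supp}x_\lambda$ have greatest element $v\lambda$ and least element $w\lambda$. Moreover $\operatorname{supp}x_\lambda\subset V_w(\lambda)$.*

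*Proof.* Fix $\lambda$. Put $S=\operatorname{supp}x_\lambda$ and $E=\mathbb CS$. Let $b,b_0\in S$ have weights $\mu,\nu$. By (1), there is $b_1\in\operatorname{supp}x_{2\lambda}$ such that $b\otimes b_0$ occurs in $\xi=\Gamma(b_1)$. There is no cancellation in $K_0$, so (1) also gives $\xi\in E\otimes E$.

The split Casimir operator acts on $\Gamma(V(2\lambda))$ by $(\lambda,\lambda)$. In bidegree $(\mu,\nu)$ this says
$$\big((\lambda,\lambda)-(\mu,\nu)\big)\xi_{\mu,\nu}=\sum(e_\alpha\otimes f_\alpha)\xi_{\mu-\alpha,\nu+\alpha}+\sum(f_\alpha\otimes e_\alpha)\xi_{\mu+\alpha,\nu-\alpha},\tag{4}$$
where the sums run over dual root bases of $\mathfrak n^+$ and $\mathfrak n^-$.

Choose $b_0$ with $\nu$ minimal. Then the second sum vanishes. For $b=b_0$ the first sum vanishes too, so (F3) gives $\nu=w\lambda$ for some $w$, and $b_0=\eta_{w\lambda}$.

For $b\ne b_0$ we have $\mu\ne\nu$, so the scalar in (4) is nonzero. By upward induction on $\mu$, we may assume that every $E_{\mu-\alpha}$ lies in $V_w(\lambda)$. Then $\xi_{\mu,\nu}\in V_w(\lambda)\otimes b_0$. By (F2), $V_w(\lambda)$ is spanned by part of $\mathbf B(\lambda)$, so $b\in V_w(\lambda)$. In particular $w\lambda$ is the least weight.

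If instead $\nu$ is maximal, (4) shows in the same way that $\nu\in W\lambda$ and that no other weight of $S$ is maximal.

It remains to choose $w$ independently of $\lambda$. Fix $\lambda_0\in X_J$ with stabilizer $W_J$. If $w(\lambda+\lambda_0)$ is the least weight in degree $\lambda+\lambda_0$, then (1) shows that $w\lambda$ and $w\lambda_0$ are the least weights in degrees $\lambda$ and $\lambda_0$. The weight $w\lambda_0$ determines $wW_J$. The same argument applies to $v$. ∎

Let $\mathcal P^J_w(K)$ be the set of points with a given $w$. For $J=\emptyset$, let $\mathcal B_{v,w}(K)$ be the set of points with given $v$ and $w$.

Fix a reduced word $w=s_{i_1}\cdots s_{i_n}$, and put $w_k=s_{i_1}\cdots s_{i_k}$. By the Bruhat decomposition, each $z\in U^+$ determines numbers $\zeta_1,\dots,\zeta_n$ with
$$z\dot w_kU^+=\exp(\zeta_1e_{i_1})\dot s_{i_1}\cdots\exp(\zeta_ke_{i_k})\dot s_{i_k}U^+\qquad(0\le k\le n).\tag{5}$$
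They are coordinates on the unipotent group $U_w=U^+\cap\dot wU^-\dot w^{-1}$. Put $\mathcal O_w=\mathbb C[\zeta_1,\dots,\zeta_n]$. Let $\mathcal O_w^+$ be the $\mathbb N$-span of those dual canonical basis elements of $\mathcal O$ that lie in $\mathcal O_w$.

**Proposition 2.** *For $w\in W^J$ we have $\iota_w(R^J)=\mathcal O_w$, $\iota_w(R^J_{\mathbb N})=\mathcal O_w^+$, and*
$$\mathcal P^J_w(K)=\operatorname{Hom}(\mathcal O_w^+,K_0).$$
*In particular, the projection $\mathcal P^\emptyset_w(K)\to\mathcal P^J_w(K)$ is bijective.*

*Proof.* By (5), $\iota_w(R^J)\subset\mathcal O_w$. Since $w\in W^J$, the stabilizer of $\eta_{w\lambda_0}$ in $U_w$ is trivial. Orbits of unipotent groups on affine varieties are closed, so the orbit map $U_w\to V_w(\lambda_0)$ is a closed embedding. Hence $\iota_w(R^J)=\mathcal O_w$. By (F2), $\iota_w$ sends basis elements to basis elements or zero. This gives the second equality.

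Normalize $x\in\mathcal P_w^J(K)$ so that $x(\Delta_{w\lambda})=1$ for all $\lambda$. Suppose $f,f'\in R^J_{\mathbb N}$ have the same image under $\iota_w$. Multiplying a homogeneous component by some $\Delta_{w\mu}$ changes neither its image nor its value under $x$. So we may assume that $f$ and $f'$ are homogeneous of the same degree $\lambda$. They then agree on $V_w(\lambda)\supset\operatorname{supp}x_\lambda$, so $x(f)=x(f')$. Thus $x$ factors through $\mathcal O_w^+$.

Conversely, composing a homomorphism $\mathcal O_w^+\to K_0$ with $\iota_w$ gives a normalized solution of (1) supported on the finite-dimensional spaces $V_w(\lambda)$. ∎

From now on, points are normalized in this way.

**Lemma 3.** *Let $x\in\mathcal B_{v,w}(K)$, $s=s_i$ and $w'=ws<w$. Put $v'=\min(v,vs)$. Then the restriction $x'$ of $x$ to $\mathcal O_{w'}^+\subset\mathcal O_w^+$ lies in $\mathcal B_{v',w'}(K)$.*

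*Proof.* For $j\ne i$ we have $\eta_{w\omega_j}=\eta_{w'\omega_j}$, so $x'_{\omega_j}=x_{\omega_j}$. Hence the first index of $x'$ is $v'$ or $v's$.

Apply $x$ to (3) with $u=v'$. The last term is nonzero, because $v'\kappa=v\kappa$. Therefore $x(D^{w'}_{v'\omega_i})\ne0$. Since $v'\omega_i>v's\omega_i$, the first index is $v'$. ∎

## 4. Proof of Theorem A

Put $v_n=v$ and $v_{k-1}=\min(v_k,v_ks_{i_k})$. Then $v_{k-1}\alpha_{i_k}>0$ for all $k$. By the lifting property of the Bruhat order, $v\le w$ if and only if $v_0=1$.

By Lemma 3, a point of $\mathcal B_{v,w}(K)$ restricts to a point of each $\mathcal B_{v_k,w_k}(K)$. Taking $k=0$ shows that $\mathcal B_{v,w}(K)$ is empty unless $v\le w$. Assume $v\le w$.

### 4.1. Constructing points

Let $F=\{k:v_k=v_{k-1}\}$, so that $|F|=\ell(w)-\ell(v)$. Following [MR], put $g_k=\exp(t_kf_{i_k})$ for $k\in F$. For $k\notin F$, put $g_k=\dot s_{i_k}$ and $t_k=1$. Write $g_{(k)}=g_1\cdots g_k$ and $g=g_{(n)}$.

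Since $v_{k-1}\alpha_{i_k}>0$, we have
$$g_{(k)}\in U^-\dot v_k.\tag{6}$$
For nonzero parameters, $g_k\in U^+\dot s_{i_k}\alpha_{i_k}^\vee(t_k)U^+$. The word is reduced, so there is $z(t)\in U^+$ such that, for all $k$,
$$g_{(k)}\in z(t)\dot w_k\chi_kU^+,\qquad \chi_0=1,\quad\chi_k=s_{i_k}(\chi_{k-1})\,\alpha_{i_k}^\vee(t_k)\in T.\tag{7}$$
Evaluation at $z(t)$ is a homomorphism $\gamma:\mathcal O_w\to\mathbb C[t_k^{\pm1}:k\in F]$ satisfying
$$\gamma(\iota_{w_k}f)=\chi_k^{-\lambda}f(g_{(k)}\eta_\lambda)\qquad(f\in V(\lambda)^*).\tag{8}$$

The next lemma is known (see [RW, L3, BH]); we include a proof.

**Lemma 4.** $\gamma(\mathcal O_w^+)\subset\mathbb N[t^{\pm1}]$.

*Proof.* We show by induction on $n$ that $g\eta_\lambda$ has coordinates in $\mathbb N[t]$. The product $g''=g_2\cdots g_n$ is of the same kind as $g$. If $1\in F$, apply (F1).

Otherwise $g_1=\dot s_i$. Put $\xi_k=\operatorname{Ad}(g_{(k)}^{-1})f_i$, so that $\xi_1\in\mathfrak n^+$. By (6) and $v_k\alpha_{i_{k+1}}>0$, the element $\xi_k$ has no component along $e_{i_{k+1}}$. The sum of the other positive root spaces is stable under $g_{k+1}^{\pm1}$. By induction on $k$, we get $\xi_n\in\mathfrak n^+$.

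Thus $f_ig\eta_\lambda=0$, that is, $e_ig''\eta_\lambda=0$. So $\dot s_i$ acts on each weight component of $g''\eta_\lambda$ as a divided power of $f_i$. Apply (F1) again. ∎

We can therefore substitute any $t\in K^F$ into $\gamma$. By (6) and Proposition 2, the result is a point $x(t)\in\mathcal B_{v,w}(K)$. By (8), the map $x\mapsto x'$ of Lemma 3, with $s=s_{i_n}$, forgets the last factor $g_n$.

### 4.2. There are no other points

**Proposition 5.** *The map $t\mapsto x(t)$ is a bijection $K^F\to\mathcal B_{v,w}(K)$.*

*Proof.* Consider the following elements of $\mathcal O_w^+$:
$$m_{k,j}=D^{w_k}_{v_k\omega_j},\qquad m=\prod_{k,j}m_{k,j},\qquad r_k=D^{w_k}_{v_{k-1}\omega_{i_k}} .$$
Let $\mathfrak r\subset\mathcal O_w$ be the ideal generated by the $r_k$ with $k\notin F$, and put $Q=(\mathcal O_w/\mathfrak r)[m^{-1}]$.

*Step 1: $Q$ is generated by the $r_k^{\pm1}$, $k\in F$.* We have $m_{0,j}=1$, and $m_{k,j}=m_{k-1,j}$ for $j\ne i_k$. If $k\in F$, then $m_{k,i_k}=r_k$. If $k\notin F$, then (3) shows that $m_{k-1,i_k}m_{k,i_k}$ is congruent modulo $r_k$ to a monomial in the $m_{k-1,j}$. So in $Q$ every $m_{k,j}$ is a Laurent monomial in the $r_l$, $l\in F$.

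Next, $\exp(\zeta e_i)\dot s_i\eta_{\omega_i}=\eta_{s_i\omega_i}+\zeta\eta_{\omega_i}$. With (5), this gives
$$r_k\in\zeta_k\,m_{k-1,i_k}+\mathbb C[\zeta_1,\dots,\zeta_{k-1}].$$
We can therefore solve successively for the $\zeta_k$ in $Q$.

*Step 2: $\gamma$ induces an injection on $Q$.* By (6) and (8), $\gamma(m_{k,j})=\chi_k^{-\omega_j}$, and $\gamma(r_k)=0$ for $k\notin F$. So $\gamma$ is defined on $Q$. For $k\in F$, $\gamma(r_k)$ is $t_k^{-1}$ times a Laurent monomial in the earlier parameters. These elements form a basis of the group of Laurent monomials. Injectivity now follows from Step 1.

*Step 3: every $x\in\mathcal B_{v,w}(K)$ factors through $\gamma$.* The restrictions of $x$ lie in the sets $\mathcal B_{v_k,w_k}(K)$. Hence $x(m)\ne0$, and $x(r_k)=0$ for $k\notin F$.

Let $\mathfrak a\subset\mathcal O_w$ be the complex span of the basis elements killed by $x$. The structure constants are nonnegative and $K_0$ has no cancellation, so $\mathfrak a$ is an ideal. It contains $\mathfrak r$.

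Suppose $f,f'\in\mathcal O_w^+$ and $\gamma(f)=\gamma(f')$. By Step 2, $m^N(f-f')\in\mathfrak a$ for some $N$. So $m^Nf$ and $m^Nf'$ have the same coefficient at every basis element not killed by $x$. Therefore $x(m^Nf)=x(m^Nf')$, and hence $x(f)=x(f')$.

*Step 4.* Let $f\in\mathcal O_w^+$. By Lemma 4 and Step 2, $\gamma(fM)=\gamma(P)$ for some monomial $M$ and some polynomial $P$ over $\mathbb N$, both in the $r_k$ with $k\in F$. By Step 3, $x(f)=x(P)/x(M)$.

Thus $x\mapsto(x(r_k))_{k\in F}$ is an injection $\mathcal B_{v,w}(K)\to K^F$. Its composite with $t\mapsto x(t)$ is an invertible monomial map. Both maps are therefore bijective. ∎

For $w\in W^J$, define $\mathcal P^J_{v,w}(K)$ to be the image of $\mathcal B_{v,w}(K)$. Lemma 1 and Propositions 2 and 5 prove Theorem A in symmetric type.

### 4.3. Symmetrizable type

We use standard folding [L2, 14.1], [BH, §2]. There is a symmetric datum $\tilde I$ with an automorphism $\sigma$ whose orbits contain no edges and are indexed by $I$. The formulas $e_i=\sum_{p\in i}e_p$ and $f_i=\sum_{p\in i}f_p$ give a homomorphism $G\to\tilde G$. We have $W=\tilde W^\sigma$, with $s_i=\prod_{p\in i}s_p$, compatibly with reduced words and the Bruhat order.

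The automorphism $\sigma$ permutes the canonical bases. Define $\mathcal P^J(K)=\tilde{\mathcal P}^{\tilde J}(K)^\sigma$, where $\tilde J$ is the preimage of $J$.

A fixed point lies in a cell indexed by $v,w\in W$. Expand a reduced word for $w$ into commuting blocks. The free positions are then the blocks indexed by $F$, and $\sigma$ permutes the parameters within each block transitively. So the fixed points are those whose parameters are constant on blocks. They form a copy of $K^F$ and come from the product $g$ for $G$ itself. This completes the proof of Theorem A. ∎

For later use, lift each $\omega_i$ to one $\tilde\omega_p$ with $p\in i$, and extend additively to a map $\lambda\mapsto\tilde\lambda$. Then $V(\lambda)\subset\tilde V(\tilde\lambda)$, compatibly with the extremal vectors indexed by $W$. Write $x_\lambda$ for $x_{\tilde\lambda}$, and read its weights through $\tilde\lambda\mapsto\lambda$ and $\alpha_p\mapsto\alpha_i$.

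With this convention, in every type $x(t)_\lambda$ is the evaluation of $\chi_n^{-\lambda}g\eta_\lambda$, whose coordinates lie in $\mathbb N[t^{\pm1}]$. Equations (2), (3) and (6)–(8) hold for $G$. The initial forms used below preserve $\sigma$-fixed points. The rest of the paper therefore applies in every symmetrizable type.

## 5. Faces and labels

The point $u\Lambda$ is the unique maximizer of $u\rho^\vee$ on $W\Lambda$. So every $u\in[v,w]$ gives a vertex of $P_{v,w}$. We identify faces with subsets of $W$.

**Lemma 6.** *For $x\in\mathcal B_{v,w}(K)$, we have $\Delta_{u\Lambda}(x)\ne0$ if and only if $u\in[v,w]$. In that case $\Delta_{u\lambda}(x)\neq0$ for all dominant $\lambda$.*

*Proof.* By positivity, $\Delta_{u\Lambda}(x)\ne0$ exactly when the polynomial $\Delta_{u\Lambda}(g\eta_\Lambda)$ is nonzero. The map $t\mapsto gB$ is injective on $(\mathbb C^*)^F$ by Step 2 above. By (6), (7) and (F4), its image is dense in the Richardson variety.

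The section $\Delta_{u\Lambda}$ is nonzero at $\dot uB$, and every point where it is nonzero flows to $\dot uB$ under $u\rho^\vee$. The first claim now follows from (F4). The second follows from multiplicativity in $\lambda$. ∎

For $a\in\mathfrak h_{\mathbb R}$, let $H_\lambda(a)$ be the maximum of $a$ on the weights of $x_\lambda$. Let $\operatorname{in}_ax$ be obtained by keeping, in each $x_\lambda$, only the terms that attain this maximum. Taking top-degree parts in (1) shows that $\operatorname{in}_ax\in\mathcal B(K)$.

**Lemma 7.** *Let $x\in\mathcal B_{v,w}(K)$. The face of $P_{v,w}$ maximizing $a$ is an interval $[p,q]$, and $\operatorname{in}_ax\in\mathcal B_{p,q}(K)$. For $u\in[p,q]$ and every dominant $\lambda$, we have $H_\lambda(a)=\langle a,u\lambda\rangle$.*

*Proof.* By Theorem A, $\operatorname{in}_ax$ lies in some $\mathcal B_{p,q}(K)$. Apply Lemma 6 to $x$ and to $\operatorname{in}_ax$. ∎

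In finite type, the fact that faces are intervals is due to Tsukerman and Williams [TW].

In particular, edges are covers. To see that labels exist, use $\operatorname{in}_a$ to reduce to the case $v\lessdot w=vs_\beta$. Then $F=\{k\}$, and (7) gives $\chi_n=\beta^\vee(t_k)$. So $t_k$ is a label. It is unique because $\beta^\vee$ is primitive in the coroot lattice. On the edges of a face, $x$ and $\operatorname{in}_ax$ have the same labels.

## 6. Proof of Theorem B

Consider a line $a(\tau)=a_0-\tau\rho^\vee$ that is *generic*, meaning that it meets distinct real root hyperplanes at distinct times. The face of $P_{v,w}$ maximizing $a(\tau)$ is a vertex $u(\tau)$, except at finitely many times when it is an edge. As $\tau$ increases, $u(\tau)$ traces a monotone path $\pi$. Call such paths *straight*.

We first prove part 1 for straight paths, by induction on $\ell(w)$. The case $w=1$ is trivial. Take $s=s_i=s_{i_n}$, and let $v',w',x'$ be as in Lemma 3. The same line gives vertices $u'(\tau)$ and a straight path $\pi'$ in $P_{v',w'}$. Primes refer to $x'$ throughout.

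### 6.1. Comparing the two paths

For $j\ne i$ we have $H_{\omega_j}=H'_{\omega_j}$. Comparing gradients gives $u\omega_j=u'\omega_j$, so $u'\in\{u,us\}$. If $u'>u$, then both elements lie in both intervals, and they cannot both be unique maximizers. Hence
$$u'=u\qquad\text{or}\qquad u'=us<u.$$

Define continuous piecewise linear functions
$$\delta(\tau)=H_{\omega_i}(a(\tau))-H'_{\omega_i}(a(\tau)),\qquad\phi(\tau)=\langle a(\tau),u(\tau)\alpha_i\rangle .$$
Where $u'=u$, we have $\delta=0$. Where $u'=us<u$, we have $\delta=\phi$, and this is strictly increasing because $u\alpha_i<0$.

It follows that the zero set of $\delta$ is a nonempty interval with endpoints $\tau_-\le\tau_+<\infty$. We have $u'=u$ inside it and $u'=us<u$ outside it. Also $\tau_-=-\infty$ exactly when $v'=v$.

Suppose $\tau_-<\tau_+$, and let $y_0\lessdot\dots\lessdot y_N$ be the common path traced inside the interval. At a finite endpoint $\phi=0$. By genericity, any step taken there by either path is right multiplication by $s$. Neither path can go down, so:

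- at $\tau_+$, the path $\pi$ steps from $y_N$ to $y_Ns$, while $\pi'$ stays at $y_N$;
- at $\tau_-$, if it is finite, $\pi'$ steps from $y_0s$ to $y_0$, while $\pi$ stays at $y_0$.

### 6.2. Comparing the coordinates

Let $T(K)$ be the tensor product of the coroot lattice with the group $K$. For $u\in[v,w]$, define $\Delta_u\in T(K)$ by $\Delta_u^\lambda=\Delta_{u\lambda}(x)$. Define $\Delta'_u$ similarly. For any $u\in W$, put
$$X_u=\Delta_{u\omega_i}(x),\qquad X'_u=\Delta_{u\omega_i}(x'),\qquad Y_u=\Delta_{u\kappa}(x)=\Delta_{u\kappa}(x').$$
We claim the following relations.

**(R1)** Outside $[\tau_-,\tau_+]$, we have $\Delta_{u(\tau)}=s(\Delta'_{u'(\tau)})$.

**(R2)** We have $\Delta_{y_l}=\Delta'_{y_l}\,\alpha_i^\vee(\theta_l)$, where $\theta_l=X_{y_l}/X'_{y_l}$.

**(R3)** If $y_{l+1}\ne y_ls$, then $\theta_{l+1}=\theta_l$. If $y_{l+1}=y_ls$, then
$$\theta_{l+1}=\theta_l+\frac{Y_{y_l}}{X'_{y_l}X'_{y_{l+1}}},\qquad\text{equivalently}\qquad\theta_l^{-1}=\theta_{l+1}^{-1}+\frac{Y_{y_l}}{X_{y_l}X_{y_{l+1}}}.$$

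This recursion is a discrete analogue of the geometric Pitman transform [BBO]. After clearing denominators, the relations are identities in $\mathbb N[t^{\pm1}]$. So it suffices to prove them for $K=\mathbb R_{>0}$.

For (R1), note that $\delta>0$ forces $X'_u=0$, and $\delta<0$ forces $X_{u'}=0$. In either case (3) gives $X'_{u'}X_u=Y_u$. Since $s\omega_i=\kappa-\omega_i$, this is the $\omega_i$-coordinate of (R1). The other coordinates of (R1), and (R2), hold because $x_{\omega_j}=x'_{\omega_j}$ for $j\ne i$.

When $y_{l+1}=y_ls$, the two formulas in (R3) are (3) divided by $X'_{y_l}X'_{y_{l+1}}$ and by $X_{y_l}X_{y_{l+1}}$ respectively.

Suppose instead that $y_{l+1}\ne y_ls$. Work at the time of this step, and write $H=H_{\omega_i}=H'_{\omega_i}$. By (2), $H_\kappa\le2H$. By Lemma 7, $H_\kappa=2H-\phi$. Genericity gives $\phi\ne0$, so $H_\kappa<2H$.

The weight $y_l\omega_i+y_{l+1}\omega_i$ has $a$-value $2H$, so it does not occur in the vector (2). Hence $X'_{y_l}X_{y_{l+1}}=X'_{y_{l+1}}X_{y_l}$. This proves (R3).

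### 6.3. The induction

Let $L(\pi)$ be the set of maps $\Delta$ from the vertices of $\pi$ to $T(K)$ such that $\Delta_w=1$ and $\Delta_{us_\beta}/\Delta_u\in\beta^\vee(K)$ on each edge. Labels identify $L(\pi)$ with $K^{\ell(w)-\ell(v)}$.

We claim that (R1)–(R3), viewed as equations on such maps, define a bijection
$$L(\pi)\cong\begin{cases}L(\pi')\times K&\text{if }v'=v,\\ L(\pi')&\text{if }v'\ne v,\end{cases}\tag{9}$$
where the extra coordinate is $\theta_0$. If $\tau_-=\tau_+$, only (R1) occurs, and the claim is clear. Assume $\tau_-<\tau_+$.

*Given $\Delta$.* Both (R1) and (R2) apply to $\Delta'_{y_N}$, and together they determine $\theta_N$. They have a solution because $s(\chi)/\chi\in\alpha_i^\vee(K)$ for all $\chi\in T(K)$. The second form of (R3) then determines all $\theta_l$, and hence $\Delta'$.

*Given $\Delta'$.* If $v'=v$, then $\theta_0$ is supplied. Otherwise both (R1) and (R2) apply to $\Delta_{y_0}$, and they determine $\theta_0$. The first form of (R3) then determines all $\theta_l$, and hence $\Delta$.

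Both constructions respect the edge conditions. On outside edges, $s$ carries $\beta^\vee(c)$ to $(s\beta)^\vee(c)$. On inside edges with $\beta\ne\alpha_i$, the ratio is unchanged. On edges with $\beta=\alpha_i$, the ratio lies in $\alpha_i^\vee(K)$. Each construction gives the unique solution of the same equations, so they are mutually inverse. Neither uses subtraction. This proves (9).

If $v'=v$, then $\theta_0=X_v/X'_v$ is $t_n^{-1}$ times a monomial in the earlier parameters. So $x\mapsto(x',\theta_0)$ is bijective. If $v'\ne v$, then $x\mapsto x'$ is bijective. By §6.2, these bijections are compatible with (9). Induction proves part 1 for straight paths.

### 6.4. All monotone paths

A *flip* replaces one side of a two-dimensional face by the other side. Any two monotone paths are connected by flips. To recall why, use descending induction on the starting vertex $u$. The upward edges at $u$ are the vertices of the vertex figure lying in an open half-space, so they span a connected subgraph. We may therefore assume that the two first edges lie in a common two-dimensional face. Flip across that face, and apply induction to the remaining parts of the paths.

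Both sides of a polygon $P_{p,q}$ are straight paths of that polygon: choose $a_0$ to be maximized at an inner vertex of the given side. So the labels of a point of $\mathcal B_{p,q}(K)$ on the two sides are related by a fixed bijection, subtraction-free in both directions. By Lemma 7, the same relation holds on this face for every $x\in\mathcal B_{v,w}(K)$. Thus part 1 is preserved by flips, and it holds for all monotone paths.

In part 2, necessity is Lemma 7. For sufficiency, choose $x$ with the given labels on one monotone path. Agreement with the given labels is preserved by flips, and every edge lies on a monotone path.

### 6.5. Types A, D, E

The roots parallel to a two-dimensional face form a parabolic subsystem of type $A_1\times A_1$ or $A_2$. So the face is a quadrilateral or a hexagon. Along either side, $\prod\beta^\vee(c)=\Delta_q/\Delta_p$. Any two independent coroots of such a subsystem span a saturated sublattice. On a quadrilateral, this equation therefore determines either side from the other.

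For a hexagon, the real cell is fixed by the subtorus killing these roots. It therefore lies in the flag variety of the corresponding $SL_3$ through $\dot pB$. With a Chevalley pinning, its labels agree up to sign with those of $SL_3$, which are
$$(c_1,c_2,c_3)=\Big(\tfrac{\Delta_2}{\Delta_1},\tfrac{\Delta_{23}}{\Delta_{12}},\tfrac{\Delta_3}{\Delta_2}\Big),\qquad(c'_1,c'_2,c'_3)=\Big(\tfrac{\Delta_{13}}{\Delta_{12}},\tfrac{\Delta_3}{\Delta_1},\tfrac{\Delta_{23}}{\Delta_{13}}\Big)$$
in terms of ordinary flag minors. The product equation gives $c_2'=c_1c_3$ and $c_2=c_1'c_3'$. The Plücker relation gives $c_1c_1'=\pm c_2\pm c_2'$.

By part 1, $c_1'>0$ for all positive $c_1,c_2,c_3$, so both signs are $+$. This identity in the parameters holds over every $K$. The three equations determine either side from the other, so by part 1 they are also sufficient. Theorem B is proved. ∎

### 6.6. Two consequences

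**Corollary 8** (the question of Bao and He). *Lusztig's $\mathcal B(K)$ coincides with the flag manifold of [BH] for every semifield $K$.*

*Proof.* The flag manifold of [BH] consists of the classes $[x_\Lambda]$ obtained by base change from semifields contained in fields. Every $x(t)$ is such a base change, from the semifield of subtraction-free elements of $\mathbb Q(t)$. Conversely, base change preserves (1).

Finally, by (1), $[x_\Lambda]$ determines each $[x_{\omega_j}]$. It therefore determines the cell and the labels, and hence $x$. ∎

**Corollary 9** (a positivity test). *Consider a real flag in $U^-\dot vB/B\cap U^+\dot wB/B$, normalized by $\Delta_{w\omega_j}=1$, and fix a monotone path. The flag is totally nonnegative if and only if $\Delta_{u\omega_j}>0$ for all $j$ and all vertices $u$ of that path.*

*Proof.* Necessity is Lemma 6. For sufficiency, write the labels $c$ along the path as Laurent monomials in these coordinates. By Theorem B, each canonical basis coordinate $f$ satisfies $Q(c)f=P(c)$ on the positive cell, for some $P,Q\in\mathbb N[c]$ with $Q\ne0$. By density, this also holds at the given flag. There $c>0$, so the flag equals the positive point with labels $c$. ∎

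## 7. Proof of Theorem C

**Lemma 10.** *Let $M\subset W$ be finite and nonempty. If every edge of $\operatorname{conv}(M\Lambda)$ is a Bruhat cover, then $M$ is a Bruhat interval.*

*Proof.* The functional $\rho^\vee$ is nonconstant on edges, so it has a unique maximizer $v$ and a unique minimizer $w$ in $M$. Along a generic line $a(\tau)$, the maximizers in $M$ trace a maximal chain of $[v,w]$.

The reflections of this chain increase when the positive roots $\beta$ are ordered by their crossing times $\langle a_0,\beta\rangle/\langle\rho^\vee,\beta\rangle$. This is a reflection order, because a positive combination of two roots has an intermediate crossing time. By (F5), the chain is the straight path of $P_{v,w}$ for the same line.

Every element of $M$, and every element of $[v,w]$, occurs on its path for some generic line. So $M=[v,w]$. ∎

**(a) ⇒ (b).** Let $x\in\mathcal B(\mathbb T)$ have coordinates $x_b$, and fix $a$. The numbers $\hat x_b=x_b+\langle a,\operatorname{wt}b\rangle$ satisfy
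$$\hat x_{b_1}+\hat x_{b_2}=\max\{\hat x_b:\ b_1\otimes b_2\text{ occurs in }\Gamma(b)\}.$$
Let $S_\lambda$ be the set of maximizers of $\hat x$ in degree $\lambda$. The maxima are additive in $\lambda$. So $(b_1,b_2)\in S_\lambda\times S_\mu$ exactly when $b_1\otimes b_2$ occurs in $\Gamma(b)$ for some $b\in S_{\lambda+\mu}$.

Thus $(S_\lambda)$ is a point of $\mathcal B(\{1\})$. By Theorem A and Lemma 6, the set $\{u:\eta_{u\Lambda}\in S_\Lambda\}$ is a nonempty interval. It is the cell defined by $a$.

**(b) ⇒ (c).** A two-element interval is a cover.

**(c) ⇒ (a).** Let $M$ be the set where $h$ is finite. The points of $M\Lambda$ are in convex position, so each edge of their convex hull is a two-element cell. By Lemma 10, $M$ is an interval $[v,w]$. Label each edge $u\lessdot us_\beta$ of $P_{v,w}$ by
$$c=\frac{h(us_\beta)-h(u)}{\langle\beta^\vee,\Lambda\rangle}.$$
A point of $\mathcal B_{v,w}(\mathbb T)$ satisfies (a) exactly when it has these labels. This gives uniqueness. By Theorem B(2), it also reduces existence to the case where $P_{v,w}$ is a polygon.

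Let the sides of the polygon be $v=u_0\lessdot\dots\lessdot u_d=w$ and $v=u'_0\lessdot\dots\lessdot u'_d=w$. A diagonal that is a cover must be
$$u_ku'_{k+1}\quad\text{or}\quad u'_ku_{k+1},\qquad1\le k\le d-2 .$$
The two diagonals with the same $k$ cross. Diagonals with different $k$ do not cross.

Let $Z$ be the space of height functions, modulo constants, whose subdivision uses only these diagonals. It contains $h$. For each diagonal $D$, choose an affine equation $\ell_D$. An element of $Z$ has a unique expression
$$(\text{a linear function on the plane})-\sum_D b_D|\ell_D|,\qquad b_D\ge0,$$
in which at most one $b_D$ is nonzero for each $k$. Every such expression occurs. Hence $Z$ is homeomorphic to $\mathbb R^2\times\mathbb R^{d-2}=\mathbb R^d$.

By Theorem B(1), the labels on one side identify $\mathcal B_{v,w}(\mathbb T)$ with $\mathbb R^d$. Since (a) implies (c), taking heights gives a map $\Psi:\mathbb R^d\to Z$. It is continuous, because it is given by subtraction-free formulas.

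Reading off the labels on that side is a continuous left inverse of $\Psi$. So $\Psi$ is injective and has closed image. By invariance of domain, its image is also open. As $Z$ is connected, $\Psi$ is onto, and $h$ lies in its image.

This proves the equivalence. The final assertion of Theorem C follows from Theorem B(1). ∎
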